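\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Homeo}{Homeo}
\newcommand{\cP}{\mathcal P}
\newcommand{\Z}{\mathbb Z}

\title{A short self-contained proof of orbit equivalence\\ rigidity for odometers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cortez and Medynets proved that four relations between free odometers of finitely generated groups coincide: continuous orbit equivalence, isomorphism of topological full groups, diagonal-preserving isomorphism of crossed products, and structural conjugacy. Their proof combines a cocycle argument with two general reconstruction theorems. We give a short proof that uses neither cocycles nor these theorems. Structural conjugacy is read off from one equality between sets of maps, and the space is recovered from the full group by one commutation test for involutions.
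\end{abstract}

\section{Introduction}

A \emph{system} $(X,G)$ is an action of a countable group $G$ by homeomorphisms of a Cantor set $X$. It is \emph{free} if $gx=x$ implies $g=1$. Its \emph{topological full group} $[[G]]$ consists of the homeomorphisms of $X$ that agree near each point with an element of $G$. Its reduced crossed product is denoted by $C_r^*(X,G)$. Systems $(X,G)$ and $(Y,H)$ are \emph{continuously orbit equivalent} if, after $Y$ is identified with $X$ by some homeomorphism, they have the same orbits and $G$ acts by elements of $[[H]]$.

A chain $G\ge G_0\ge G_1\ge\cdots$ of finite-index subgroups, not necessarily normal, \emph{determines} $(X,G)$ if $X$ is equivariantly homeomorphic to $\varprojlim G/G_n$. Such a system is an \emph{odometer}. All its orbits are dense, and deleting initial terms of the chain does not change it.

We prove the main results of Cortez and Medynets \cite[Theorems 1.1, 1.2 and 3.3]{CM}.

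\begin{theorem}\label{main}
For free systems $(X,G)$ and $(Y,H)$, consider the following conditions.
\begin{enumerate}
\item[(1)] The systems are continuously orbit equivalent.
\item[(2)] The groups $[[G]]$ and $[[H]]$ are isomorphic.
\item[(3)] Some $*$-isomorphism $C_r^*(X,G)\to C_r^*(Y,H)$ maps $C(X)$ onto $C(Y)$.
\item[(4)] The systems are \emph{structurally conjugate} odometers: they are determined by chains $(G_n)$ and $(H_n)$ such that $[G:G_0]=[H:H_0]$ and some isomorphism $\theta\colon H_0\to G_0$ satisfies $\theta(H_n)=G_n$ for all $n$.
\end{enumerate}
Then:
\begin{enumerate}
\item[(a)] If $(X,G)$ is an odometer and $G$ is finitely generated, then $(1)\Rightarrow(4)$. In particular, $(Y,H)$ is an odometer and $G$ and $H$ are commensurable.
\item[(b)] $(4)\Rightarrow(1)$, even without freeness.
\item[(c)] If both systems are minimal, then $(1)\Leftrightarrow(2)$.
\item[(d)] $(1)\Leftrightarrow(3)$.
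\end{enumerate}
Thus all four conditions are equivalent for free odometers when one of the groups is finitely generated.
\end{theorem}

Finite generation is assumed in \cite[Theorems 1.1 and 3.3(1), Corollaries 3.6 and 4.3]{CM}, but it is left out of the summary statement \cite[Theorem 1.2]{CM}. Section~\ref{example} shows that $(1)\Rightarrow(4)$ is false without it.

\subsection*{Previous proofs}

\emph{Rigidity.} The proof of (a) in \cite{CM} uses a Lebesgue number and an expansion along words to show that the orbit cocycle is constant on small sets. It then extracts a homomorphism, proves it injective, computes the index of its image, and uses a separate lemma on induced systems to recognize the second system as an odometer. Hurder and Lukina \cite{HL1,HL2} extend the cocycle method to certain non-free actions. Li \cite{Li} and Giordano, Putnam and Skau \cite{GPS3} treat classes of $\Z^d$-odometers by $K$-theory and cohomology.

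\emph{Full groups.} Part (c) was proved for $\Z$-actions in \cite{GPS2}. For general groups, \cite{CM} quotes Medynets \cite{Med}, who relies on Fremlin's theorem on automorphism groups of complete Boolean algebras \cite[384D]{Fr}. Fremlin's method describes the elements supported in a given set through five successive algebraic constructions; see \cite[Theorem 5.8]{BM}. One can instead use Rubin's theorem \cite{Ru}. The shortest proof of it that I know, by Belk, Elliott and Matucci \cite{BEM}, uses double commutators, centralizers of twelfth powers, regular open sets and ultrafilters.

\emph{Crossed products.} For (d), \cite{CM} quotes Renault's reconstruction of a groupoid from a Cartan pair \cite[Proposition 4.13]{Re}; see also \cite[Theorem 1.2]{Li}. The case of $\Z$ goes back to \cite{GPS1,To}.

\subsection*{What is new}

The contribution is the proof, which makes two simplifications.

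First, we show directly that $G$ and $H$ have the same set of restrictions to a small cylinder. The second odometer structure, the equality of indices and the isomorphism $\theta$ are all read off from this equality. No metric, cocycle, coset computation or lemma on induced systems is needed. The choice of one partition for all generators, and the gluing map in (b), come from \cite{CM}.

Second, Lemma~\ref{disjoint} characterizes disjointness of the supports of two involutions by one commutation condition. The idea of considering involutions that commute with their conjugates in a centralizer comes from the second of Fremlin's five constructions. Our observation is that, in the centralizer of the \emph{product} of the two involutions, this condition already detects disjointness exactly. The remaining constructions become unnecessary, as do regular open sets and ultrafilters.

For (d) we specialize the standard argument about normalizers to free actions, where it takes a few lines, and claim no new idea. The reconstruction theorems cited above apply more widely than (c) and (d), but we use none of them. Beyond elementary topology, we need only the definition of the reduced crossed product and Gelfand duality.

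\subsection*{A reformulation of (1)}

For free systems, (1) is equivalent to:
\begin{quote}
$(1')$\quad After $Y$ is identified with $X$ by some homeomorphism, $[[G]]=[[H]]$.
\end{quote}
Clearly $(1')$ implies (1), with or without freeness. Assume (1), and take $h\in H$ and $x\in X$. Choose $g\in G$ with $gx=hx$. Near $x$, the map $g$ agrees with an element of $H$, which must be $h$ by freeness. So $H\subseteq[[G]]$, and $(1')$ follows.

\section{Rigidity}

For $X=\varprojlim G/G_n$, let $\cP_n$ be the partition of $X$ into the fibres of $X\to G/G_n$, and let $U_n$ be the fibre over $G_n$. The cells of $\cP_n$ are the $G$-translates of $U_n$, and $G_n$ is the stabilizer of $U_n$. For $U\subseteq X$, write $G|_U=\{g|_U: g\in G\}$. This is a set of maps $U\to X$.

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Assume $X=Y$ and $[[G]]=[[H]]$, and fix a finite symmetric generating set of $G$. By compactness there is an $N$ such that each generator agrees on each cell of $\cP_N$ with some element of $H$. Since $G$ permutes the cells, this property passes to products, so every element of $G$ has it. Delete initial terms of the chain so that $N=0$, and put $U=U_0$. Then
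\begin{equation}\tag{$*$}\label{key}
G|_U=H|_U .
\end{equation}
Indeed, we have just proved $\subseteq$. Given $h\in H$, pick $x\in U$ and $g\in G$ with $gx=hx$. Then $g|_U=h'|_U$ for some $h'\in H$, and $h'=h$ by freeness.

Since $U_n\subseteq U$, \eqref{key} shows that the $H$-translates of $U_n$ are exactly the cells of $\cP_n$. Let $H_n$ be the stabilizer of $U_n$ in $H$. These groups decrease, because $U_n$ is the only cell of $\cP_n$ containing $U_{n+1}$. The bijections $hU_n\leftrightarrow hH_n$ give $H$-equivariant homeomorphisms
\[
X\cong\varprojlim \cP_n\cong\varprojlim H/H_n ,
\]
and $[H:H_0]=|\cP_0|=[G:G_0]$.

Finally, keep in \eqref{key} only the maps that send $U_n$ onto itself. This gives $G_n|_U=H_n|_U$ for every $n$. By freeness, restriction to $U$ embeds both $G_0$ and $H_0$ in $\Homeo(U)$. So the rule $\theta(h)|_U=h|_U$ defines an isomorphism $\theta\colon H_0\to G_0$ with $\theta(H_n)=G_n$.
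\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
The isomorphism $\theta$ induces a homeomorphism $\varphi$ from $V=\varprojlim H_0/H_n\subseteq Y$ onto $U=\varprojlim G_0/G_n\subseteq X$, with $\varphi(ky)=\theta(k)\varphi(y)$ for $k\in H_0$. Choose coset representatives $g_1=1,\dots,g_q$ for $G/G_0$ and $h_1=1,\dots,h_q$ for $H/H_0$. Then $X=\bigsqcup g_iU$ and $Y=\bigsqcup h_iV$. Identify $Y$ with $X$ by the homeomorphism $h_iy\mapsto g_i\varphi(y)$, $y\in V$.

Now $h_ik$ and $g_i\theta(k)$ agree on $U$ for all $i$ and all $k\in H_0$, so \eqref{key} holds. On $g_iU$, any $g\in G$ equals $(gg_i|_U)\circ(g_i|_U)^{-1}$, and hence agrees with an element of $H$. The same holds with $G$ and $H$ exchanged, so $[[G]]=[[H]]$.
\end{proof}

\section{Full groups}

Let $(X,G)$ be free and minimal. For $\gamma\in[[G]]$, put $\supp\gamma=\{x:\gamma x\ne x\}$. This set is clopen by freeness.

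Given $k\ge2$ and a clopen neighbourhood $A$ of a point $x$, some element of $[[G]]$ of order $k$ moves $x$ and is supported in $A$. To construct it, use minimality to choose $g_1=1,g_2,\dots,g_k$ so that the points $g_ix$ are distinct and lie in $A$. Choose a clopen $W\ni x$ so that the sets $g_iW$ are disjoint and lie in $A$. Permute these sets cyclically by the maps $g_{i+1}g_i^{-1}$, with indices modulo $k$, and fix all other points. In particular, the supports of involutions (elements of order $2$) form a basis of the topology.

\begin{lemma}\label{disjoint}
Commuting involutions $s,t\in[[G]]$ have disjoint supports if and only if $s$ commutes with $csc^{-1}$ for every $c\in[[G]]$ that commutes with $st$.
\end{lemma}

\begin{proof}
Put $u=st$, so that $u^2=1$. For a $u$-invariant clopen set $S$, let $u_S$ be equal to $u$ on $S$ and to the identity elsewhere. Any two such maps commute. If $s$ and $t$ have disjoint supports, then $s=u_S$ with $S=\supp s$, and $csc^{-1}=u_{cS}$ whenever $c$ commutes with $u$. This proves one direction.

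Conversely, suppose that $s$ and $t$ both move a point $x$. Then $sx\notin\{x,ux\}$. Choose a clopen $A\ni x$ so small that $sA$ is disjoint from $A\cup uA$, and either $u$ fixes $A$ pointwise or $uA\cap A=\emptyset$. Take $r\in[[G]]$ of order $3$ supported in $A$. Put $c=r$ in the first case and $c=r\cdot uru$ in the second. In both cases $c$ commutes with $u$, agrees with $r$ on $A$, and fixes $sA$ pointwise. Hence, for $y\in A$,
\[
s\,(csc^{-1})\,y=r^{-1}y
\qquad\text{and}\qquad
(csc^{-1})\,s\,y=ry .
\]
Since $r\ne r^{-1}$, the elements $s$ and $csc^{-1}$ do not commute.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Clearly $(1')$ implies (2). Conversely, let $\alpha\colon[[G]]\to[[H]]$ be an isomorphism. Let $I$ be the set of involutions of $[[G]]$, and for $s\in I$ put $A_s=\supp s$ and $B_s=\supp\alpha(s)$. The families $(A_s)$ and $(B_s)$ are bases of nonempty clopen sets for $X$ and $Y$. Involutions with disjoint supports commute, so Lemma~\ref{disjoint} gives
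\[
A_s\cap A_t=\emptyset\iff B_s\cap B_t=\emptyset .
\]
The rest is the usual argument from Stone duality, which we spell out. We have $A_s\subseteq A_t$ exactly when every $A_p$ that misses $A_t$ also misses $A_s$. Hence $A_s\subseteq A_t$ if and only if $B_s\subseteq B_t$. For finite $J,K\subseteq I$, it follows that
\[
\bigcap_{s\in J}A_s\setminus\bigcup_{t\in K}A_t\neq\emptyset
\iff
\bigcap_{s\in J}B_s\setminus\bigcup_{t\in K}B_t\neq\emptyset ,
\]
because both sets are open, and the first contains $A_p$ exactly when the second contains $B_p$.

Embed $X$ and $Y$ in $\{0,1\}^I$ by $x\mapsto(1_{A_s}(x))_s$ and $y\mapsto(1_{B_s}(y))_s$. The two images are closed and meet the same cylinder sets, so they are equal. Thus we may identify $Y$ with $X$ so that $B_s=A_s$ for all $s$. For $\gamma\in[[G]]$ and $s\in I$ we then have
\[
\gamma A_s=A_{\gamma s\gamma^{-1}}=B_{\gamma s\gamma^{-1}}=\alpha(\gamma)B_s=\alpha(\gamma)A_s .
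\]
The sets $A_s$ form a basis, so $\alpha(\gamma)=\gamma$. Hence $[[G]]=[[H]]$.
\end{proof}

\section{Crossed products}

The norm of $C_r^*(X,G)$ is the supremum of the norms in the regular representations $\pi_x$, $x\in X$. These act on $\ell^2(G)$ by $\pi_x(f)\delta_k=f(kx)\delta_k$ and $\pi_x(\lambda_g)\delta_k=\delta_{gk}$. For a free action, $\delta_k\mapsto\delta_{kx}$ identifies $\ell^2(G)$ with $\ell^2(Gx)$. Summing over the orbits, we see that $C_r^*(X,G)$ is the norm closure of the finite sums $\sum_g \lambda_gf_g$ acting on $\ell^2(X)$, where
\[
f\delta_x=f(x)\delta_x\quad(f\in C(X)),\qquad \lambda_g\delta_x=\delta_{gx}\quad(g\in G).
\]

\begin{proof}[Proof of Theorem~\ref{main}(d)]
Assume $(1')$. Each $g\in G$ agrees with elements $h_i\in H$ on the cells $A_i$ of a finite clopen partition, so $\lambda_g=\sum_i\lambda_{h_i}1_{A_i}$. By symmetry, the two crossed products are the same algebra of operators on $\ell^2(X)$. This gives (3).

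Conversely, let $\Phi$ be an isomorphism as in (3). By Gelfand duality, we may identify $Y$ with $X$ so that $\Phi$ is the identity on $C(X)$. Fix $g\in G$ and put $v=\Phi(\lambda_g)$. For all $f\in C(X)$ we have $fv=v(f\circ g)$, so $fv\delta_x=f(gx)\,v\delta_x$. Since $C(X)$ separates points, the unit vector $v\delta_x$ is a multiple of $\delta_{gx}$.

Choose a finite sum $a=\sum_{h\in F}\lambda_hf_h$, with $F\subseteq H$, such that $\|v-a\|<1$. The vector $a\delta_x$ is supported on $Fx$ and is not orthogonal to $v\delta_x$, so $gx\in Fx$. Thus the finitely many closed sets $\{x:gx=hx\}$, $h\in F$, cover $X$. They are disjoint by freeness, and hence open. So $g\in[[H]]$, and by symmetry $[[G]]=[[H]]$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Finite generation cannot be dropped}\label{example}

Let $\Z/4$ and $(\Z/2)^2$ act simply transitively on the same four-point set $Q$. The groups
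\[
G=\bigoplus_{\mathbb N}\Z/4\qquad\text{and}\qquad H=\bigoplus_{\mathbb N}(\Z/2)^2
\]
act freely on $X=Q^{\mathbb N}$, coordinate by coordinate. Both systems are odometers, determined by the subgroups whose first $n$ coordinates vanish.

An element of either group changes only the first $n$ coordinates, for some $n$. On each cylinder where these coordinates are prescribed, it agrees with an element of the other group. Hence $[[G]]=[[H]]$, and (1), (2) and (3) hold. However, $H$ has exponent $2$, while $\{g\in G:2g=0\}$ has infinite index in $G$. So no finite-index subgroup of $G$ is isomorphic to a subgroup of $H$, and (4) fails.

\end{document}
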